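\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathfrak F}
\newcommand{\ff}{\mathsf f}
\newcommand{\gs}{\mathsf g}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
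\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\bmo}{\mathrm{BMO}^{-1}}
\newcommand{\vmo}{\mathrm{VMO}^{-1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Stochastic Navier--Stokes equations in $\bmo$]{Stochastic Navier--Stokes equations with\\ transport noise in $\bmo$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Koch--Tataru theorem for the stochastic Navier--Stokes equations on the $d$-dimensional torus, with transport noise of arbitrarily small H\"older regularity. The equations are locally well-posed in $\vmo$, and uniquely solvable for data at a small $\bmo$-distance from this space. For pure transport noise, small data in $\bmo$ give global solutions with high probability. In particular, well-posedness holds in the critical spaces $B^{d/q-1}_{q,p}$ for all $d<q<\infty$ and $p<\infty$, where previously $q<2d$ was required. We assume that the noise fields have bounded divergence and that the zero-order part of the noise is Lipschitz. Neither condition can be dropped, and for quadratic noise the threshold $q=2d$ is sharp.
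\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines how rough the initial data may be for the stochastic Navier--Stokes equations on the torus $\T^d$, $d\ge2$:
\begin{equation}\label{eq:intro}
\left\{\begin{aligned}
\dd u&=\big[\nu\Delta u-(u\cdot\nabla)u-\nabla p\big]\dd t+\sum_{n\ge1}\big[(b_n\cdot\nabla)u-\nabla\tilde p_n+g_n(u)\big]\dd w^n_t,\\
\dv u&=0,\qquad u(0)=u_0 .
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $u$ and the pressures $p,\tilde p_n$, and the $w^n$ are independent Brownian motions. The transport term $(b_n\cdot\nabla)u$ represents advection by unresolved turbulent scales \cite{MR04}. In Kraichnan's model \cite{Kra68} the fields $b_n$ are divergence free and only H\"older continuous. We treat the more general system \eqref{eq:NS} below, which includes Stratonovich noise.

Without noise, the reference result is the theorem of Koch and Tataru \cite{KT01} for data in $\bmo$. With transport noise, the largest critical spaces known to be admissible are those of Agresti and Veraar \cite[Theorem 2.4]{AV24}. For coefficients of class $C^{\gamma_0}$ they prove local well-posedness in $B^{d/q-1}_{q,p}$ under the restriction
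\begin{equation}\label{eq:AVrange}
1-\tfrac dq<\min\{\gamma_0,\tfrac12\},
\end{equation}
so in particular $q<2d$. They leave the optimality of this bound open. Problem 10 of their survey \cite{AV25} asks for well-posedness in some critical space of smoothness at most $-\frac12$.

Other work on transport noise concerns $H^{1/2}$-data \cite{AX25}, or subcritical data and specially chosen noise \cite{Agr26}. The results in critical Besov spaces in \cite{DZ20,Che26} do not include transport noise. Tent space estimates for linear stochastic equations are proved in \cite{PV19,AP23}.

\subsection{Scaling and criticality}
The scaling $u_0\mapsto\lambda u_0(\lambda\,\cdot)$ preserves the homogeneous versions of the spaces
\[
L^d\hookrightarrow B^{d/q-1}_{q,p}\hookrightarrow \vmo\subset\bmo\hookrightarrow B^{-1}_{\infty,\infty}\qquad(d\le q<\infty,\ d\le p<\infty).
\]
Already for $b=g=0$ and $d=3$, the problem is ill-posed in the last space \cite{BP08}, and uniqueness fails for some large data in $\bmo$ \cite{CP25}. So the natural goal is to reach $\vmo$, together with small perturbations in $\bmo$.

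The following heuristic indicates when this is possible. Data of smoothness $-s$ produce solutions of size $t^{-s/2}$. A noise coefficient of size $|u|^\beta$ is then square integrable in time if $\beta s<1$. For $\beta=2$ this gives the bound $\frac12$ in \eqref{eq:AVrange}. If $\dv b_n=0$, the transport term is the divergence of an expression linear in $u$, which suggests the range $s\le1$ whatever the value of $\gamma_0$.

\subsection{Overview of the main results}
Suppose that $(\dv b_n)_{n\geq1}$ is bounded and $g$ is Lipschitz. For every $\gamma_0>0$ we prove:
\begin{enumerate}[(a)]
\item well-posedness in $\vmo$, and unique solvability in a $\bmo$-neighbourhood of it (Theorem \ref{t:local});
\item well-posedness in $B^{d/q-1}_{q,p}$ for all $d<q<\infty$ (Theorem \ref{t:besov});
\item global existence for small data with high probability, and for large data if $d=2$, under the usual energy structure (Theorem \ref{t:global}).
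\end{enumerate}
This solves \cite[Problem 10]{AV25} on the torus. The two hypotheses above are our only additions to those of \cite{AV24}. Theorem \ref{t:sharp} shows that (a) and (b) fail if either one is removed. It also shows that $q<2d$ cannot be improved, apart from the endpoint, for the quadratic noise allowed in \cite{AV24}.

The proof has to reconcile two frameworks. The Koch--Tataru argument is pathwise and based on $L^\infty$, while stochastic maximal regularity gives moments of $L^q$-norms with $q<\infty$. For constant $b_n$, a random translation removes the noise, as in \cite{Kry99}. For H\"older $b_n$ no smooth stochastic flow is available, and we use instead the map
\[
x\mapsto x+e^{t\Delta}\sum_{n\geq1}\int_0^t b_n\,\dd w^n\,(x).
\]
In these coordinates we solve a problem of Koch--Tataru type path by path. The result solves the stochastic equation up to an error that is better than critical by a power of $t$ (Section \ref{s:profile}). This error is removed by a maximal regularity estimate with time weights stronger than those in \cite{AV24} (Section \ref{s:linear}).

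Splitting off a rough profile is in the spirit of \cite{DPD02}. Lemma \ref{l:KT} adapts the arguments of \cite{KT01,KL15}. Uniqueness is proved by restarting at positive times, an idea of Brezis \cite{Bre94} which Miura \cite{Miu05} used for $\vmo$-data.

\subsection{Notation}
Functions on $\T^d=\R^d/\mathbb Z^d$ are regarded as periodic functions on $\R^d$. We write $\|\cdot\|_q$ and $\|\cdot\|_{s,q}$ for the norms of $L^q$ and $H^{s,q}$. For sequences indexed by $n$, the same symbols denote the $\ell^2$-valued norms. The H\"older seminorm of order $\frac12$ is $[\cdot]_{1/2}$. Repeated indices, including $n$, are summed. For a matrix field with columns $\Theta_k$ we put $\dv\Theta=\partial_k\Theta_k$.

The filtered probability space $(\Omega,(\F_t)_{t\geq0},\P)$ satisfies the usual conditions, and all processes are progressively measurable. Unless indicated otherwise, implicit constants depend only on $d$, on $(\gamma_0,\nu,M)$ from Assumption \ref{a:AV}, and on the exponents in use. In particular, they do not change if the initial time is shifted.

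\section{Statement of the main results}

Let $\p$ be the Helmholtz projection. We study the system of \cite[Section 2]{AV24}:
\begin{equation}\label{eq:NS}
\begin{aligned}
\dd u={}&\p\big[\dv(a\cdot\nabla u)-\dv(u\otimes u)+f_0(\cdot,u)+\dv f(\cdot,u)+\tilde f(u)\big]\dd t\\
&+\p\big[(b_n\cdot\nabla)u+g_n(\cdot,u)\big]\dd w^n_t .
\end{aligned}
\end{equation}
Here $\dv(a\cdot\nabla u)=\partial_i(a^{ij}\partial_ju)$, the matrix $f$ has columns $f_1,\dots,f_d$, and
\[
\tilde f(u)=\partial_j(c^j_n\nabla\tilde p_n)+h_n^{\top}\nabla\tilde p_n,\qquad \nabla\tilde p_n=(I-\p)\big[(b_n\cdot\nabla)u+g_n(\cdot,u)\big].
\]
Stratonovich transport noise corresponds to $a=\nu I+\frac12b_n\otimes b_n$ and $c_n=-\frac12b_n$.

\subsection{Function spaces}
The space $\bmo$ consists of the divergence free distributions $u$ on $\T^d$ for which
\[
\|u\|_{\bmo}=\Big|\int_{\T^d}u\Big|+\|\nabla\Delta^{-1}u\|_{\BMO}
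\]
is finite. The closure of the smooth divergence free fields in it is $\vmo$, and $\mathsf d(u)$ denotes the $\bmo$-distance from $u$ to $\vmo$. Since Riesz transforms are bounded on $\BMO$, we have $\|\p\dv\Theta\|_{\bmo}\lesssim\|\Theta\|_{\BMO}$. Initial data are always divergence free, and are $\F_0$-measurable as distributions.

\subsection{Main assumptions and definitions}
The first assumption is \cite[Assumption 2.1]{AV24}, written in the H\"older scale.

\begin{assumption}\label{a:AV}
The coefficients are progressively measurable, and there are $\gamma_0\in(0,1)$, $\nu>0$ and $0\le M_1\le M$ such that the following hold uniformly in $(t,\omega)$.
\begin{enumerate}[\rm(1)]
\item The $a^{ij}$ are bounded by $M$ in $C^{\gamma_0}(\T^d)$, and $b^j,c^j,h^{ij}$ are bounded by $M$ in $C^{\gamma_0}(\T^d;\ell^2)$.
\item $A:=\frac12(a+a^\top)-\frac12b_n\otimes b_n\ge\nu I$.
\item For $0\le j\le d$ we have $|f_j(t,x,0)|+\|g(t,x,0)\|_{\ell^2}\le M_1$ and
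\[
|f_j(t,x,y)-f_j(t,x,y')|+\|g(t,x,y)-g(t,x,y')\|_{\ell^2}\le M(1+|y|+|y'|)|y-y'|.
\]
\end{enumerate}
\end{assumption}

\begin{assumption}\label{a:new}
Uniformly in $(t,\omega)$,
\[
\|(\dv b_n)_{n\geq1}\|_\infty\le M\quad\text{and}\quad\|g(t,x,y)-g(t,x,y')\|_{\ell^2}\le M|y-y'|.
\]
\end{assumption}

\begin{definition}\label{d:sol}
Let $\sigma$ be a stopping time and $u$ a divergence free process. The pair $(u,\sigma)$ is a \emph{solution} with datum $u_0$ if, a.s.\ on $\{\sigma>0\}$:
\begin{itemize}
\item $u\in L^r_{\loc}((0,\sigma);H^{1,r})\cap C((0,\sigma);C^\alpha)$ for all $r<\infty$ and $\alpha<1$;
\item \eqref{eq:NS} holds in integrated form between any two times $0<s<t<\sigma$;
\item $u(t)\to u_0$ in $H^{-1,2}$ as $t\downarrow0$.
\end{itemize}
\end{definition}

For positive times we rely on \cite[Theorem 4.1]{AV24}, with $q=p>2(d+2)$ and $\delta=\kappa=0$ in its notation. Call a process a \emph{$p$-solution} on $[s,\sigma)$ if it solves \eqref{eq:NS} there and has paths in $L^p_{\loc}([s,\sigma);H^{1,p})\cap C([s,\sigma);B^{1-2/p}_{p,p})$. That theorem gives the following under Assumption \ref{a:AV}.

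\medskip\noindent
(LW) \emph{Every $\F_s$-measurable datum in $B^{1-2/p}_{p,p}$ generates a maximal $p$-solution, with lifetime $\sigma>s$. All $p$-solutions with this datum are restrictions of it. On $(s,\sigma)$ it has the regularity required in Definition \ref{d:sol}.}

\subsection{Local well-posedness}

\begin{theorem}[Well-posedness in $\bmo$]\label{t:local}
Let Assumptions \ref{a:AV} and \ref{a:new} hold. There are $\eps_0>0$ and $K\ge1$, depending only on $(d,\gamma_0,\nu,M)$, such that the following hold whenever $u_0\in\bmo$ and $\mathsf d(u_0)<\eps_0$ a.s.
\begin{enumerate}[\rm(1)]
\item There is a solution $(u,\sigma)$ such that a.s.\ $\sigma>0$ and
\begin{equation}\label{eq:limsup}
\limsup_{t\downarrow0}\big(\|u(t)-u_0\|_{\bmo}+t^{1/2}\|u(t)\|_\infty\big)\le K\,\mathsf d(u_0).
\end{equation}
\item If $(u',\sigma')$ is a solution with $\limsup_{t\downarrow0}\|u'(t)-u_0\|_{\bmo}\le K\eps_0$ on $\{\sigma'>0\}$, then a.s.\ $\sigma'\le\sigma$ and $u'=u$ on $(0,\sigma')$.
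\item If $u_0\in\vmo$, there is a stopping time $0<\tau_*<\sigma$ with the following property. If $u_0^k\to u_0$ in $\vmo$ in probability, then the corresponding solutions satisfy $\P(\sigma_k>\tau_*)\to1$ and, in probability,
\[
\sup_{0<t\le\tau_*}\big(\|u^k(t)-u(t)\|_{\bmo}+t^{1/2}\|u^k(t)-u(t)\|_\infty\big)\to0 .
\]
\end{enumerate}
\end{theorem}

Thus every $u_0\in\vmo$ generates a unique maximal solution with paths in $C([0,\sigma);\vmo)$. It agrees with the solution of \cite{AV24} when both are defined. The higher regularity results and blow-up criteria of that paper apply to it at positive times.

\begin{theorem}[The full critical Besov scale]\label{t:besov}
Let Assumptions \ref{a:AV} and \ref{a:new} hold, and let $q\in(d,\infty)$ and $p\in[1,\infty)$. If $u_0\in B^{d/q-1}_{q,p}$ a.s., then the solution of Theorem \ref{t:local} has paths in $C([0,\sigma);B^{d/q-1}_{q,p})$. It is the unique maximal solution with this property.
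\end{theorem}

\subsection{Global well-posedness}

\begin{theorem}[Global solutions]\label{t:global}
In the setting of Theorem \ref{t:local}, let $c_n=\alpha_nb_n$ with constants $\alpha_n\ge-\frac12$.
\begin{enumerate}[\rm(1)]
\item Suppose that $f_j$, $g_n$, $h_n$ and $\dv b_n$ all vanish. For every $N\geq1$ there is $C_N$ such that, if $u_0$ has mean zero and $\|u_0\|_{\bmo}\le\eps<\eps_0$ a.s., then
\[
\P(\sigma=\infty)\ge1-C_N\eps^N .
\]
\item If $d=2$ and the $f_j$ grow at most linearly, then $\sigma=\infty$ a.s.
\end{enumerate}
\end{theorem}

Part (1) covers It\^o and Stratonovich transport noise, and the noise need not be small. It should be compared with \cite[Theorem 2.11]{AV24}, which treats bounded time intervals and the range \eqref{eq:AVrange}. Part (2) extends \cite[Theorem 2.12]{AV24}.

\subsection{Optimality}
Nonexistence is proved in a wide class. By a \emph{weak solution} we mean a process $u\in L^2_\loc((0,\sigma);L^2)$ that is continuous on $[0,\sigma)$ as a distribution, has $u(0)=u_0$, and satisfies the following. When \eqref{eq:NS} is tested with a smooth divergence free field, all integrals exist and the identity holds on compact subintervals of $(0,\sigma)$.

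\begin{theorem}[Assumption \ref{a:new} cannot be dropped]\label{t:sharp}
Let $a=I$, and let $c_n$, $h_n$ and $f_j$ vanish.
\begin{enumerate}[\rm(1)]
\item Let $\beta\in(1,2]$, $g_1(y)=|y|^\beta e_1$, and $g_n=0$ for $n\ge2$. Let $b$ satisfy Assumption \ref{a:AV} and $\dv b_n=0$. There is a deterministic $u_0\in\bigcap_{p>2\beta}B^{-1/\beta}_{\infty,p}$ with the following property. If $\beta=2$, every weak solution has $\sigma=0$ a.s. If $\beta<2$, the same is true of every weak solution with $\limsup_{t\downarrow0}t^{1/2}\|u(t)\|_\infty<\infty$.
\item Let $g=0$ and $\gamma_0\in(0,1)$. There are $b$ satisfying Assumption \ref{a:AV}, times $t_j\to0$, and smooth data $u_0^j$ with global solutions $u^j$, such that $u^j_0\to0$ in $B^{-s}_{\infty,1}$ for all $s>\gamma_0$ and
\[
\sup_{t\le t_j}\Big|\int_{\T^d}u^j(t)\Big|\to\infty\quad\text{in probability}.
\]
\end{enumerate}
\end{theorem}

For $\beta=2$, the datum in (1) lies in $B^{d/q-1}_{q,p}$ for all $q>2d$ and all $p$, and also for $q=2d$ and $p>4$. Hence both bounds in \eqref{eq:AVrange} are sharp, up to endpoints, under Assumption \ref{a:AV} alone. We do not treat these endpoints further, nor the positive side of the case $1<\beta<2$, nor the problem on $\R^d$.

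\section{Maximal regularity with strong time weights}\label{s:linear}

From now until Subsection \ref{ss:sharp}, Assumptions \ref{a:AV} and \ref{a:new} hold and
\[
\gamma=\min\{\gamma_0/2,\,1/(2d)\}.
\]
For $0<t\le1$ we write $\varphi^\sharp(t)=e^{t\Delta}\varphi(t)$. Then
\begin{equation}\label{eq:sharp}
\|\varphi^\sharp-\varphi\|_\infty\lesssim t^{\gamma/2}\|\varphi\|_{C^\gamma},\qquad\|\nabla^k\varphi^\sharp\|_\infty\lesssim t^{(\gamma-k)/2}\|\varphi\|_{C^\gamma}\quad(k=1,2).
\end{equation}
We put the transport term in conservative form and set
\[
\A v=\p\dv(a\cdot\nabla v),\qquad\B_nv=\p\,\partial_j(b^j_nv)=\p\big[(b_n\cdot\nabla)v+(\dv b_n)v\big].
\]

\subsection{Spaces and main estimate}
Fix $p\in(2,\infty)$, $q\in[2,\infty)$, $\theta\in(0,\frac12)$ and $T\le1$. Let
\[
N_{\alpha,s}(v)=\Big(\E\int_0^T\big(t^{\alpha-\theta}\|v(t)\|_{s,q}\big)^p\,\frac{\dd t}t\Big)^{1/p}.
\]
The spaces $\X_T$ and $\Y_T$ of divergence free processes are defined by the norms
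\begin{align*}
\|z\|_{\X_T}&=N_{1,1}(z)+N_{1/2,0}(z),\\
\|(\ff,\gs)\|_{\Y_T}&=N_{1,-1}(\ff)+N_{1,0}(\gs)+N_{1/2,-1}(\gs).
\end{align*}
Note that $\|(\A z,\B z)\|_{\Y_T}\lesssim\|z\|_{\X_T}$. The weight in $N_{1,1}$ is $t^\kappa$ with $\kappa>\frac p2-1$, which is outside the range covered in \cite{AV24}. We also put
\[
z^*_T=\sup_{0<t\le T}\Big(t^{-\theta}\|z(t)\|_{-1,q}+t^{1-\theta-1/p}\|z(t)\|_{B^{1-2/p}_{q,p}}\Big).
\]
Real interpolation gives
\begin{equation}\label{eq:interp}
\|z(t)\|_{B^s_{q,1}}\lesssim t^{\theta-(1+s)/2}z^*_T,\qquad-1<s<1-\tfrac2p,\quad t\le T.
\end{equation}
Hardy's inequality states that $\|t^{-\theta}\int_0^t\varphi\|_{L^p(\dd t/t)}\le\theta^{-1}\|t^{1-\theta}\varphi\|_{L^p(\dd t/t)}$. We use it with $(\theta,p)$ and with $(2\theta,p/2)$. Together with the Burkholder--Davis--Gundy inequality, it shows that $y=\int_0^\cdot\ff\,\dd t+\int_0^\cdot\gs_n\dd w^n$ satisfies
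\begin{equation}\label{eq:hardy}
N_{0,s}(y)+\Big\|\sup_{t\le T}t^{-\theta}\|y(t)\|_{s,q}\Big\|_{L^p(\Omega)}\lesssim N_{1,s}(\ff)+N_{1/2,s}(\gs).
\end{equation}

\begin{theorem}\label{t:SMR}
There is $T_1>0$ such that the following holds for $T\le T_1$. If $(\ff,\gs)\in\Y_T$ and $\gs^0$ is divergence free with $N_{1/2,0}(\gs^0)<\infty$, then
\begin{equation}\label{eq:lin}
\dd z=(\A z+\ff)\dd t+(\B_nz+\gs_n+\gs^0_n)\dd w^n,\qquad z(0)=0,
\end{equation}
has a unique solution $z\in\X_T$, and
\begin{align}
\|z\|_{\X_T}&\lesssim\|(\ff,\gs)\|_{\Y_T}+T^{1/2}N_{1/2,0}(\gs^0),\label{eq:SMR1}\\
\|z^*_T\|_{L^p(\Omega)}&\lesssim\|(\ff,\gs)\|_{\Y_T}+N_{1/2,0}(\gs^0).\label{eq:SMR2}
\end{align}
If $\mu\le T$ is a stopping time, the same estimates hold on $[0,\mu]$ for every solution on $[0,\mu]$ with $\one_{[0,\mu]}z\in\X_T$.
\end{theorem}

We use the following case of \cite[Theorem 3.2 and Lemma 3.7]{AV24}. The problem $\dd y=(\A y+\ff)\dd t+(\p(b_n\cdot\nabla)y+\gs_n)\dd w^n$, $y(0)=0$, is uniquely solvable, and uniformly in $T\le1$
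\begin{equation}\label{eq:AV}
\begin{aligned}
&\|y\|_{L^p(\Omega\times(0,T);H^{1,q})}+\|y\|_{L^p(\Omega;C([0,T];B^{1-2/p}_{q,p}))}\\
&\qquad\lesssim\|\ff\|_{L^p(\Omega\times(0,T);H^{-1,q})}+\|\gs\|_{L^p(\Omega\times(0,T);L^q(\ell^2))}.
\end{aligned}
\end{equation}
This also holds on stochastic intervals, see \cite[Proposition 3.12]{AV22}.

Let $J=(1-\Delta)^{-1/2}$ and $\cT_k=J\p\partial_k$. We need a standard commutator bound.

\begin{lemma}\label{l:comm}
Let $\cT$ be $\p$ or $\cT_k$, and let $\varphi\in C^\gamma(\T^d;\ell^2)$. For all $t\in(0,1]$,
\[
\|[\cT,\varphi]v\|_q\lesssim t^{\gamma/2}\|\varphi\|_{C^\gamma}\big(\|v\|_q+t^{-1/2}\|v\|_{-1,q}\big).
\]
\end{lemma}

\begin{proof}
Let $\|\varphi\|_{C^\gamma}=1$. Let $v_j$, $j\geq0$, be the Littlewood--Paley blocks of $v$, and let $\varphi_j$ be a smooth truncation of $\varphi$ to frequencies below $2^{j-3}$. We have $\|\varphi-\varphi_j\|_\infty\lesssim2^{-j\gamma}$, and $\cT$ is bounded on $L^q(\ell^2)$. For $j\ge1$, both $v_j$ and $\varphi_jv_j$ have frequencies of size $2^j$. On such functions $\cT$ is convolution with a kernel $k_j$ satisfying $\int|k_j(x)||x|^\gamma\dd x\lesssim2^{-j\gamma}$. Therefore
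\[
\|[\cT,\varphi]v_j\|_q\lesssim2^{-j\gamma}\|v_j\|_q\lesssim2^{-j\gamma}\min\{\|v\|_q,2^j\|v\|_{-1,q}\},
\]
and this is trivial for $j=0$. Sum over $j$, splitting at $2^j=t^{-1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:SMR}}
In Steps 1--3 we take $\gs^0=0$ and abbreviate $D=\|(\ff,\gs)\|_{\Y_T}$. In Steps 1 and 2, $z$ is a solution on $[0,\mu]$ and all norms are restricted to $[0,\mu]$. By \eqref{eq:hardy},
\begin{equation}\label{eq:crude}
N_{0,-1}(z)+\Big\|\sup_tt^{-\theta}\|z(t)\|_{-1,q}\Big\|_{L^p(\Omega)}\lesssim\|z\|_{\X_T}+D<\infty.
\end{equation}

\emph{Step 1: Reduction to a bound in $H^{-1,q}$.} Let $\alpha=1-\theta-\frac1p>0$. Apply \eqref{eq:AV} to $t^\alpha z$. Its forcing terms are $t^\alpha\ff+\alpha t^{\alpha-1}z$ and $t^\alpha(\gs_n+\p[(\dv b_n)z])$. Since $N_{1/2,0}(z)\lesssim N_{1,1}(z)+N_{0,-1}(z)$, we get
\begin{equation}\label{eq:high}
\|z\|_{\X_T}+\Big\|\sup_tt^\alpha\|z(t)\|_{B^{1-2/p}_{q,p}}\Big\|_{L^p(\Omega)}\lesssim D+N_{0,-1}(z)+T^{1/2}\|z\|_{\X_T}.
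\end{equation}

\emph{Step 2: We have $N_{0,-1}(z)\lesssim D+T^{\gamma/2}\|z\|_{\X_T}$.} Let $\psi=Jz$. As $\p z=z$,
\[
J\A z=a^{ij}\partial_i\partial_j\psi+[\cT_i,a^{ij}]\partial_jz,\qquad J\B_nz=b_n^j\partial_j\psi+[\cT_j,b^j_n]z .
\]
Hence $\psi$ solves the diagonal system
\[
\dd\psi=\big(\dv(a^\sharp\cdot\nabla\psi)+\hat\ff\big)\dd t+\big((b_n\cdot\nabla)\psi+\hat\gs_n\big)\dd w^n,
\]
where, by Lemma \ref{l:comm} and \eqref{eq:sharp},
\begin{align*}
\|\hat\ff\|_q&\lesssim\|\ff\|_{-1,q}+t^{\gamma/2}\big(\|z\|_{1,q}+t^{-1/2}\|z\|_q\big),\\
\|\hat\gs\|_q&\lesssim\|\gs\|_{-1,q}+t^{\gamma/2}\big(\|z\|_q+t^{-1/2}\|z\|_{-1,q}\big).
\end{align*}
By \eqref{eq:crude}, this gives $N_{1,0}(\hat\ff)+N_{1/2,0}(\hat\gs)\lesssim D+T^{\gamma/2}\|z\|_{\X_T}$.

Each component of $\psi$, again called $\psi$, is an $L^q$-valued It\^o process. By It\^o's formula \cite{BNVW08}, the drift of $\|\psi\|_q^p$ is
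\begin{align*}
&p\|\psi\|_q^{p-q}\int|\psi|^{q-2}\Big(\psi\hat\ff-(q-1)\Big[a^\sharp\nabla\psi\cdot\nabla\psi-\tfrac12\sum_n(b_n\cdot\nabla\psi+\hat\gs_n)^2\Big]\Big)\\
&\quad+\tfrac{p(p-q)}2\|\psi\|_q^{p-2q}\sum_n\Big(\int|\psi|^{q-2}\psi\,(b_n\cdot\nabla\psi+\hat\gs_n)\Big)^2 .
\end{align*}
For small $T$, the square bracket is at least $-C\|\hat\gs\|^2_{\ell^2}$, by Assumption \ref{a:AV}(2) and \eqref{eq:sharp}. Also $\int|\psi|^{q-2}\psi\,b_n\cdot\nabla\psi=-\frac1q\int|\psi|^q\dv b_n$. So the drift is at most
\[
C\big(\|\psi\|_q^{p-1}\|\hat\ff\|_q+\|\psi\|_q^{p-2}\|\hat\gs\|_q^2+\|\psi\|_q^p\big).
\]
Localize the martingale, take expectations, and use the inequalities of H\"older and Young. For small $T$ this yields
\[
\sup_{s\le t}\|\psi(s\wedge\mu)\|_{L^p(\Omega;L^q)}\lesssim\int_0^t\|\hat\ff\|_{L^p(\Omega;L^q)}\dd s+\Big(\int_0^t\|\hat\gs\|^2_{L^p(\Omega;L^q)}\dd s\Big)^{1/2}.
\]
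Hardy's inequality now proves the claim.

\emph{Step 3: Conclusion for $\gs^0=0$.} For small $T$, Steps 1 and 2 and \eqref{eq:crude} give $\|z\|_{\X_T}+\|z^*_T\|_{L^p(\Omega)}\lesssim D$, and hence uniqueness. If $(\ff,\gs)$ vanishes near $t=0$, a solution vanishing near $t=0$ exists by \eqref{eq:AV}. Here the zero-order term $(\dv b_n)z$ is included by a contraction with constant $CT^{1/p}$. Such data are dense in $\Y_T$, so existence follows from the estimate.

\emph{Step 4: The term $\gs^0$.} Since $\|(0,\gs^0)\|_{\Y_T}\lesssim N_{1/2,0}(\gs^0)$, only \eqref{eq:SMR1} remains. Let $y(t)=e^{t\Delta}\int_0^t\gs^0_n\dd w^n$. By \eqref{eq:hardy}, $\|y\|_{\X_T}\lesssim T^{1/2}N_{1/2,0}(\gs^0)$. The process $z-y$ solves the equation of Step 3 with data
\[
\big(\ff+(\A-\Delta)y,\ \gs+\B y+(1-e^{t\Delta})\gs^0\big).
\]
Because $\|(1-e^{t\Delta})\gs^0\|_{-1,q}\lesssim t^{1/2}\|\gs^0\|_q$, their norm in $\Y_T$ is bounded by the right-hand side of \eqref{eq:SMR1}. \qed

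\subsection{The truncated equation}
For $\delta\in(0,1]$, let $\Pi_t$ be the nearest point projection of $\R^d$ onto the closed ball of radius $\delta t^{-1/2}$ centred at $0$. Put $F(t,x,y)=f(t,x,y)-y\otimes y$ and
\begin{align*}
\cF(v)&=\p\big[\dv F(\cdot,\Pi_tv)+f_0(\cdot,\Pi_tv)+\tilde f(v)\big],\\
\cG_n(v)&=\p\big[g_n(\cdot,v)-(\dv b_n)v\big].
\end{align*}
As long as $t^{1/2}\|u(t)\|_\infty\le\delta$, equation \eqref{eq:NS} coincides with
\begin{equation}\label{eq:trunc}
\dd u=(\A u+\cF(u))\dd t+(\B_nu+\cG_n(u))\dd w^n .
\end{equation}
For divergence free $v$ we have $(I-\p)(b_n\cdot\nabla)v=-[\p,b^j_n]\partial_jv$. With $|v|_t=\|v\|_{1,q}+t^{-1/2}\|v\|_q$, Lemma \ref{l:comm} therefore gives
\begin{equation}\label{eq:lip}
\begin{gathered}
\|\tilde f(v)-\tilde f(v')\|_{-1,q}\lesssim t^{\gamma/2}|v-v'|_t,\qquad\|\cG(v)-\cG(v')\|_q\lesssim\|v-v'\|_q,\\
\|\cF(v)-\cF(v')\|_{-1,q}\lesssim(\delta+t^{\gamma/2})|v-v'|_t .
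\end{gathered}
\end{equation}
The values of these three maps at $0$ are bounded by $CM_1$.

\begin{corollary}\label{c:pert}
There are $\delta,T_0>0$, depending on $(p,q,\theta)$, such that the following holds for $T\le T_0$ and $(\ff,\gs)\in\Y_T$. Let $\zeta:[0,T]\to[0,1]$, and let $v,v'$ be divergence free $H^{1,q}$-valued processes. Suppose that $z=\zeta(v-v')$ belongs to $\X_T$, that $z(0)=0$, and that
\[
\dd z=\big(\A z+\zeta[\cF(v)-\cF(v')]+\ff\big)\dd t+\big(\B_nz+\zeta[\cG_n(v)-\cG_n(v')]+\gs_n\big)\dd w^n .
\]
Then $\|z\|_{\X_T}+\|z^*_T\|_{L^p(\Omega)}\lesssim\|(\ff,\gs)\|_{\Y_T}$, and the same holds on stochastic intervals. If $\zeta=1$ and $v'$ is given, there is exactly one such $z$.
\end{corollary}

\begin{proof}
Let the $\cG$-term play the role of $\gs^0$. By \eqref{eq:lip}, the two brackets contribute at most $C(\delta+T^{\gamma/2})\|z\|_{\X_T}$ to the right-hand side of \eqref{eq:SMR1}. This can be absorbed, and then \eqref{eq:SMR2} applies. The same bound for differences gives a contraction on $\X_T$.
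\end{proof}

\section{An approximate solution}\label{s:profile}

We now fix
\[
\theta=\gamma/8,\qquad p=q\ge d/\theta,
\]
so that $p>2(d+2)$. Let $\delta,T_0$ be given by Corollary \ref{c:pert}. We will decrease $T_0$ finitely many times.

\subsection{The Koch--Tataru estimate with variable coefficients}
In this subsection $\omega$ is fixed. For functions on $(0,1)\times\T^d$ let
\[
\|H\|_Y=\sup_tt\|H(t)\|_\infty+\sup_{x,\ 0<r\le1}r^{-d}\int_0^{r^2}\!\!\int_{B(x,r)}|H|,\qquad\|V\|_X=\big\||V|^2\big\|_Y^{1/2}.
\]
Let $L=\dv(A^\sharp\nabla\,\cdot)$, and let $\Gamma(t,s)$ be the evolution family of $\partial_t-L$. For a matrix field $\Psi\in\BMO$ with mean zero and a matrix field $H\in Y$, put
\[
\Phi[\Psi,H](t)=\Gamma(t,0)\Psi+\int_0^t\Gamma(t,s)H(s)\,\dd s .
\]

\begin{lemma}\label{l:KT}
Let $\Phi=\Phi[\Psi,H]$ and $\mathsf n=\|\Psi\|_{\BMO}+\|H\|_Y$. Then $\Phi(t)\to\Psi$ in $L^2$ as $t\downarrow0$, and for $0<t\le1$
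\begin{gather}
\|\Phi(t)\|_{\BMO}+\|\Phi(t)\|_{2p}+t^{1/2}\|\nabla\Phi(t)\|_\infty+t^{3/4}[\nabla\Phi(t)]_{1/2}\lesssim\mathsf n,\label{eq:KT1}\\
\int_{t/2}^t\big(s\|\nabla^2\Phi(s)\|_p\big)^p\,\frac{\dd s}s\lesssim\mathsf n^p,\label{eq:KT2}\\
\sup_t\|\Phi(t)\|_2^2+\|\nabla\Phi\|^2_{L^2_{t,x}}\lesssim\|\Psi\|_2^2+\|H\|_{L^1_{t,x}}\|H\|_Y,\label{eq:KT3}\\
\|\p\dv\Phi\|_X\lesssim\mathsf n .\label{eq:KT4}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: Pointwise bounds.} By Aronson's theorem \cite{Aro68}, $\Gamma(t,s)$ has a nonnegative kernel of mass one that is bounded by $C(t-s)^{-d/2}e^{-|x-\xi|^2/(C(t-s))}$. Splitting the time integral at $t/2$, we find
\begin{equation}\label{eq:bdd}
\|\Phi[0,H]\|_{L^\infty_{t,x}}\lesssim\|H\|_Y .
\end{equation}
Write $\Psi_B$ for the average of $\Psi$ over a ball $B$. The mean of $|\Psi-\Psi_{B(x,r)}|^2$ over $B(x,2^kr)$ is $O((k+1)^2\|\Psi\|^2_{\BMO})$. Hence
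\begin{equation}\label{eq:avg}
|\Phi(t,x)-\Psi_{B(x,\sqrt t)}|\lesssim\mathsf n .
\end{equation}
With the John--Nirenberg inequality, this bounds $\Phi(t)$ in $\BMO$ and in $L^{2p}$. It also gives, for $k\ge0$ and $t\le r^2$,
\begin{equation}\label{eq:osc}
(2^kr)^{-d}\int_{B(x,2^kr)}|\Phi(t)-\Psi_{B(x,r)}|^2\lesssim(k+1)^2\mathsf n^2 .
\end{equation}

\emph{Step 2: Derivatives.} By \eqref{eq:avg}, the oscillation of $\Phi$ on $(t/4,t)\times B(x,2\sqrt t)$ is $O(\mathsf n)$. Rescale this cylinder to unit size. The source is then $O(\mathsf n)$, and by \eqref{eq:sharp} the coefficients are uniformly elliptic and uniformly Lipschitz in $x$. The interior $W^{2,1}_p$-estimate holds for such coefficients with no regularity in time \cite[Chapter 5]{Kry08}. So the rescaled function minus a constant is $O(\mathsf n)$ in $W^{2,1}_p$ on the cylinder corresponding to $(t/2,t)\times B(x,\sqrt t)$. Since $p>2(d+2)$, the parabolic Sobolev embedding gives the rest of \eqref{eq:KT1}. Summing over a cover of $\T^d$ gives \eqref{eq:KT2}.

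\emph{Step 3: Energy.} By linearity we may assume from now on that $H=0$ or $\Psi=0$. In the second case, energy identities are justified by replacing $H$ with $\one_{(s,1)}H$ and letting $s\downarrow0$. Testing the equation with $\Phi$ and using \eqref{eq:bdd} gives \eqref{eq:KT3} and the convergence to $\Psi$.

\emph{Step 4: Proof of \eqref{eq:KT4}.} A Littlewood--Paley decomposition shows that
\begin{equation}\label{eq:LP}
\|\p\dv\Theta\|_\infty\lesssim t^{-1/2}\|\Theta\|_{\BMO}+t^{1/4}[\nabla\Theta]_{1/2}
\end{equation}
for every matrix field $\Theta$. With \eqref{eq:KT1}, this gives the pointwise part of \eqref{eq:KT4}.

For the integral part, let $\chi$ be a standard cutoff equal to $1$ on $B(x,2r)$ and supported in $B(x,3r)$. Let $\Phi_0=\Phi-\Psi_{B(x,r)}$. Test the equation with $\chi^2\Phi_0$ and use \eqref{eq:bdd} and \eqref{eq:osc}:
\[
\int_0^{r^2}\!\!\int_{\R^d}|\nabla(\chi\Phi_0)|^2\lesssim\int\chi^2|\Phi_0(0)|^2+\int_0^{r^2}\!\!\int_{B(x,3r)}\Big(\frac{|\Phi_0|^2}{r^2}+|H||\Phi_0|\Big)\lesssim r^d\mathsf n^2 .
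\]
As $\p$ is bounded on $L^2(\R^d)$, this controls $\p\dv(\chi\Phi_0)$. Away from the origin, the kernel of $\p\dv$ on $\R^d$ is $O(|\xi|^{-d-1})$. So \eqref{eq:osc} gives $|\p\dv((1-\chi)\Phi_0)|\lesssim\mathsf n/r$ on $(0,r^2)\times B(x,r)$, which finishes the proof.
\end{proof}

\subsection{Construction of the profile}
Let $W_t=\int_0^tb_n\dd w^n$. Choose $s$ and $r\ge p$ with $\gamma+d/r<s<\gamma_0$. The Burkholder--Davis--Gundy inequality in $H^{s,r}\hookrightarrow C^\gamma$ gives $\E\sup_{t'\le t}\|W_{t'}\|_{C^\gamma}^r\lesssim t^{r/2}$. Define
\[
\rho=\inf\{t>0:\|W_t\|_{C^\gamma}>t^{1/2-\gamma/4}\}.
\]
Summing Chebyshev's inequality over dyadic time intervals, we obtain
\begin{equation}\label{eq:rho}
\P(\rho\le t)\lesssim t^{\gamma p/4}.
\end{equation}
Put $Z_t=e^{t\Delta}W_{t\wedge\rho}$ and $\phi_t(x)=x+Z_t(x)$. Then, for all $0<t\le1$,
\begin{equation}\label{eq:Z}
\begin{gathered}
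\dd\phi_t=\Delta Z_t\,\dd t+\one_{\{t\le\rho\}}b_n^\sharp\,\dd w^n,\\
\|Z_t\|_\infty\le t^{1/2-\gamma/4},\qquad\|\nabla Z_t\|_\infty+t^{1/2}\|\nabla^2Z_t\|_\infty\lesssim t^{\gamma/4}.
\end{gathered}
\end{equation}
We decrease $T_0$ so that $\|\nabla Z_t\|_\infty\le\frac12$ for $t\le T_0$. The maps $\phi_t$ are then uniformly bi-Lipschitz. Composition with them is therefore uniformly bounded on the Lebesgue spaces and on $\BMO$. Let
\[
H(V)(t,\xi)=\one_{(0,T_0)}(t)\big[F(t,\phi_t^{-1}(\xi),V(t,\xi))-F(t,\phi_t^{-1}(\xi),0)\big].
\]

\begin{lemma}\label{l:V}
After decreasing $T_0$, there are $\eps_1\in(0,1]$ and $C_1$ with the following property. For every $\F_0$-measurable $\Psi$ with mean zero and $\|\Psi\|_{\BMO}\le\eps\le\eps_1$, there is an adapted $V$ such that
\[
V=\p\dv\Phi,\qquad\Phi=\Phi[\Psi,H(V)],\qquad\|V\|_X+\|H(V)\|_Y\le C_1\eps\le\delta .
\]
Moreover, the following hold pathwise.
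\begin{enumerate}[\rm(1)]
\item There is a bounded function $\varpi$ with $\varpi(0+)=0$, depending only on the structural constants, such that any two such solutions satisfy
\[
\|V-V'\|_{L^2_{t,x}}+\sup_t\|\Phi(t)-\Phi'(t)\|_p\le\varpi(\|\Psi-\Psi'\|_2).
\]
\item If $\|\Psi\|_{C^{1,1/2}}\le j$, then $|V|\lesssim_j1$ and $\|\Phi(t)-\Psi\|_\infty\lesssim_jt^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\|\one_{(0,T_0)}\|_X\lesssim T_0^{1/2}$, we have
\[
\|H(V)-H(V')\|_Y\lesssim\big(T_0^{1/2}+\|V\|_X+\|V'\|_X\big)\|V-V'\|_X .
\]
By \eqref{eq:KT4}, the map $V\mapsto\p\dv\Phi[\Psi,H(V)]$ is a $\frac12$-contraction on a ball of radius $C\eps$ in $X$, provided $T_0$ and $\eps_1$ are small. The Picard iterates $V_k$, with $V_0=0$, are adapted, and $\|V-V_k\|_X\lesssim2^{-k}$.

(1): Let $e_k=\|V_k-V_k'\|_{L^2_{t,x}}$. The difference $H(V_k)-H(V_k')$ is bounded in $Y$ and is $O(e_k)$ in $L^1_{t,x}$. So \eqref{eq:KT3} gives $e_{k+1}\lesssim\|\Psi-\Psi'\|_2+e_k^{1/2}$. Thus each $e_k$ tends to zero uniformly with $\|\Psi-\Psi'\|_2$. As $\|V-V'\|_{L^2_{t,x}}\le e_k+C2^{-k}$, so does $\|V-V'\|_{L^2_{t,x}}$. For $\Phi-\Phi'$, use \eqref{eq:KT3} again and interpolate with the bound in $L^{2p}$.

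(2): We have $\Phi=e^{t\Delta}\Psi+\Phi[0,H_0+H(V)]$, where $H_0=(L-\Delta)e^{t\Delta}\Psi$ satisfies $|H_0|\lesssim_jt^{-1/2}$. Also $|\p\dv e^{t\Delta}\Psi|\lesssim_j1$. By causality and \eqref{eq:KT4},
\[
\|\one_{(0,t)}V\|_X\le C_jt^{1/2}+\tfrac12\|\one_{(0,t)}V\|_X .
\]
Hence $V$ and $H(V)$ are bounded, and the estimate for $\Phi-\Psi$ follows.
\end{proof}

Call a pair $(u_0,v)$ of $\F_0$-measurable divergence free fields \emph{$(\eps,R)$-admissible} if $\eps\le\eps_1$ and, a.s.,
\[
\|u_0-v\|_{\bmo}\le\eps,\qquad\|v\|_{C^1}\le R .
\]
Write $u_0=v_0+\dv\Psi$ with $\Psi=\nabla\Delta^{-1}(u_0-v)$, so that $v_0-v$ is a constant of size at most $\eps$. Let $V,\Phi$ be given by Lemma \ref{l:V}. On $(0,T_0]$ define
\begin{gather*}
\Theta=\Phi\circ\phi,\qquad\hat V=V\circ\phi,\qquad U_1=\p\dv\Theta,\\
m(t)=\int_0^t\p f_0(\cdot,\hat V)\,\dd s+\int_0^t\cG_n(\hat V)\,\dd w^n,\qquad U=v_0+U_1+e^{t\Delta}m(t).
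\end{gather*}
The integrals exist as distributions because $\hat V\in L^2_{t,x}$. The term $m$ is included because $f_0(\hat V)$ and $\cG(\hat V)$ need not lie in $\Y_T$. We write $E=\eps+R+M_1$.

\begin{lemma}\label{l:m}
The process $m$ has continuous paths in $H^{-1/2,p}$, and for $T\le T_0$
\[
\Big\|\sup_{t\le T}\|m(t)\|_{-1/2,p}\Big\|_{L^p(\Omega)}\lesssim\eps+T^{1/2}M_1 .
\]
\end{lemma}

\begin{proof}
Let $0<r\le1$ and $r'=r^{1-\gamma/2}$. For $s\le r^2$, the map $\phi_s$ sends $B(x,r)$ into $B(x,2r')$. Since $d\gamma/2\le\frac14$,
\[
\int_0^{r^2\wedge T_0}\!\!\int_{B(x,r)}|\hat V|^2\lesssim\eps^2(r')^d\le\eps^2r^{d-1/4}.
\]
For $s\ge r^2$ we use $|\hat V|^2\lesssim\eps^2/s$. It follows that $\int_0^{T_0}e^{r^2\Delta}|\hat V|^2\dd s\lesssim\eps^2r^{-1/4}$ pointwise.

Before the projection $\p$ is applied, the two integrands in $m$ are bounded by $C(M_1+|\hat V|+|\hat V|^2)$ and $C(M_1+|\hat V|)$ respectively. Jensen's inequality and the Burkholder--Davis--Gundy inequality at each $x$ give
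\[
\Big\|\sup_{t\le T}\|e^{r^2\Delta}m(t)\|_p\Big\|_{L^p(\Omega)}\lesssim\eps r^{-1/4}+T^{1/2}M_1 .
\]
The $j$-th Littlewood--Paley block of $m$ is continuous in time, and its norm in $H^{-1/2,p}$ is at most $C2^{-j/2}\|e^{4^{-j}\Delta}m\|_p$. So the series of blocks converges uniformly, with the stated bound.
\end{proof}

\subsection{The error of the approximation}

\begin{proposition}\label{p:U}
Almost surely $U(t)\to u_0$ in $H^{-1,2}$ as $t\downarrow0$, and
\begin{equation}\label{eq:U1}
t^{1/2}\|U_1(t)\|_\infty+\|U_1(t)\|_{\bmo}\lesssim\eps .
\end{equation}
For every $s>0$ we have $U\in L^p(\Omega\times(s,T_0);H^{1,p})$. On $(0,T_0]$,
\[
\dd U=\big(\A U+\cF(U)-\ff\big)\dd t+\big(\B_nU+\cG_n(U)-\gs_n\big)\dd w^n,
\]
where $\|(\ff,\gs)\|_{\Y_T}\lesssim T^\theta E$ for all $T\le T_0$.
\end{proposition}

\begin{proof}
Put
\begin{gather*}
D(t)=\|\nabla^2\Phi(t)\|_p+\eps/t,\qquad\varkappa(t)=t^{\gamma/4}+\one_{\{t>\rho\}},\\
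S(t)=\varkappa(t)D(t)+t^{-3/4}\big(\|m(t)\|_{-1/2,p}+R+M_1\big).
\end{gather*}
Apply \eqref{eq:KT2} and \eqref{eq:rho} on dyadic intervals, and use Lemma \ref{l:m} and $\gamma/4=2\theta$. This gives $\E\int_0^T(t^{1-\theta}S)^p\frac{\dd t}t\lesssim(T^\theta E)^p$. So the estimate for $(\ff,\gs)$ follows once we show
\begin{equation}\label{eq:goal}
\|\ff\|_{-1,p}+\|\gs\|_p+t^{-1/2}\|\gs\|_{-1,p}\lesssim S(t).
\end{equation}

\emph{Step 1: Bounds for $\Theta$.} By the chain rule and \eqref{eq:Z}, $\Theta$ satisfies \eqref{eq:KT1} with $\mathsf n=\eps$, and
\[
\|\nabla^2\Theta-(\nabla^2\Phi)\circ\phi\|_p\lesssim t^{\gamma/4}D .
\]
Thus $|U_1|_t\lesssim D$, and \eqref{eq:U1} follows from \eqref{eq:LP}. Since $\Phi(t)\to\Psi$ in $L^2$ and $\phi_t\to\mathrm{id}$ uniformly, also $\Theta(t)\to\Psi$ in $L^2$. Hence $U(t)\to u_0$ in $H^{-1,2}$. For the other two parts of $U$ we have
\begin{equation}\label{eq:rest}
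|v_0|_t+|e^{t\Delta}m|_t\lesssim S(t).
\end{equation}

\emph{Step 2: We have $\|U-\hat V\|_p\lesssim t^{1/2}S(t)$.} Write $\dv\Phi=V+\nabla\mathsf p$. Also $V=\dv\Sigma$ with the antisymmetric matrix $\Sigma^{ik}=\Delta^{-1}(\partial_kV^i-\partial_iV^k)$. Both $\nabla\mathsf p$ and $\nabla\Sigma$ are $O(\eps t^{-1/2})$ in $L^p$. For any matrix field $\Xi$,
\[
\|\dv(\Xi\circ\phi)-(\dv\Xi)\circ\phi\|_p\lesssim t^{\gamma/4}\|\nabla\Xi\|_p .
\]
We apply this to $\Xi=\Sigma$ and to $\Xi=\Phi-\Sigma-\mathsf pI$, which has divergence zero. The projection $\p$ annihilates $\nabla(\mathsf p\circ\phi)$. It fixes $\dv(\Sigma\circ\phi)$, because $\Sigma\circ\phi$ is antisymmetric. Therefore $\|U_1-\hat V\|_p\lesssim\eps t^{\gamma/4-1/2}$, and the claim follows from \eqref{eq:rest}.

\emph{Step 3: The equation for $\Theta$.} The field $\Phi$ is adapted, has no martingale part, and lies in $W^{2,1}_p$ away from $t=0$. Apply the It\^o--Wentzell formula to spatial mollifications of $\Phi$ and pass to the limit in $L^p$. We obtain
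\begin{equation}\label{eq:Theta}
\dd\Theta=\big(a^{ij}\partial_i\partial_j\Theta+H(V)\circ\phi+r_0\big)\dd t+\big(b_n^{\sharp j}\partial_j\Theta+r_n\big)\dd w^n,
\end{equation}
where
\begin{align*}
r_0={}&\big(A^\sharp\circ\phi+\tfrac12\one_{\{t\le\rho\}}b^\sharp_n\otimes b_n^\sharp\big)^{ij}(\partial_i\partial_j\Phi)\circ\phi-a^{ij}\partial_i\partial_j\Theta\\
&+\big((\dv A^\sharp)\circ\phi+\Delta Z\big)^j(\partial_j\Phi)\circ\phi,\\
r_n={}&-\big(\one_{\{t>\rho\}}b_n^\sharp+(b_n^\sharp\cdot\nabla)Z\big)^j(\partial_j\Phi)\circ\phi\qquad(n\ge1).
\end{align*}
By \eqref{eq:sharp} and \eqref{eq:Z}, $|A^\sharp\circ\phi-A|\lesssim t^{\gamma/4}$. Moreover, $A+\frac12b_n\otimes b_n$ is the symmetric part of $a$. Using Step 1, we find
\[
\|r_0\|_p+\|(\nabla r_n)_{n\ge1}\|_p+t^{-1/2}\|(r_n)_{n\ge1}\|_p\lesssim\varkappa D .
\]
So after applying $\p\dv$, the terms $r_0$ and $r_n$ satisfy \eqref{eq:goal}.

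\emph{Step 4: The leading linear terms.} Since $JU_1=\cT_k\Theta_k$ and $\p U_1=U_1$, we have the identities
\begin{align*}
J\big(\A U_1-\p\dv(a^{ij}\partial_i\partial_j\Theta)\big)&=[\cT_i,a^{ij}]\partial_jU_1-[\cT_k,a^{ij}]\partial_i\partial_j\Theta_k,\\
J\big(\B_nU_1-\p\dv(b_n^{\sharp j}\partial_j\Theta)\big)&=(b^j_n-b_n^{\sharp j})\partial_jJU_1+[\cT_j,b_n^j]U_1-[\cT_k,b_n^{\sharp j}]\partial_j\Theta_k,\\
\B_nU_1-\p\dv(b_n^{\sharp j}\partial_j\Theta)&=(b^j_n-b_n^{\sharp j})\partial_jU_1+[\p,b^j_n]\partial_jU_1-[\p,b_n^{\sharp j}]\partial_j\dv\Theta\\
&\quad+\p\big[(\dv b_n)U_1-(\partial_kb_n^{\sharp j})\partial_j\Theta_k\big].
\end{align*}
By Lemma \ref{l:comm}, \eqref{eq:sharp} and Step 1, the $L^p$-norms of the right-hand sides are bounded by constant multiples of $t^{\gamma/2}D$, $\eps t^{(\gamma-1)/2}$ and $t^{\gamma/2}D$, respectively. These are the bounds required in \eqref{eq:goal}.

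\emph{Step 5: The remaining terms.} We have $\dd(e^{t\Delta}m)=\Delta e^{t\Delta}m\,\dd t+e^{t\Delta}\dd m$. The terms in which $\A$, $\B_n$ or $\Delta$ acts on $v_0$ or on $e^{t\Delta}m$ satisfy \eqref{eq:goal} by \eqref{eq:rest}. Since $\|V\|_X\le\delta$, we have $\Pi_t\hat V=\hat V$. What is left of $\ff$ is therefore
\begin{align*}
&\p\dv\big[F(\cdot,\Pi_tU)-F(\cdot,\Pi_t\hat V)+F(\cdot,0)\big]+\p\big[f_0(\cdot,\Pi_tU)-f_0(\cdot,\Pi_t\hat V)\big]\\
&\quad+(1-e^{t\Delta})\p f_0(\cdot,\hat V)+\p\tilde f(U).
\end{align*}
Its norm in $H^{-1,p}$ is at most a constant times
\[
t^{-1/2}\|U-\hat V\|_p+M_1+\eps t^{-1/2}+t^{\gamma/2}|U|_t\lesssim S(t),
\]
by \eqref{eq:lip} and Steps 1 and 2. What is left of $\gs$ is $\cG(U)-\cG(\hat V)+(1-e^{t\Delta})\cG(\hat V)$. It satisfies \eqref{eq:goal} by Step 2 and the bound $\|\cG(\hat V)\|_p\lesssim M_1+\eps t^{-1/2}$.
\end{proof}

\section{Proofs of the main results}

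\subsection{Solutions of the truncated equation}

\begin{proposition}\label{p:trunc}
There is a constant $C_0$ such that the following holds after decreasing $\eps_1$. To each $(\eps,R)$-admissible pair $(u_0,v)$ corresponds a solution $\hat u$ of \eqref{eq:trunc} on $(0,T_0]$ with $\hat u(t)\to u_0$ in $H^{-1,2}$. Its paths lie in $L^p_\loc((0,T_0];H^{1,p})\cap C((0,T_0];B^{1-2/p}_{p,p})$, and it has these properties.
\begin{enumerate}[\rm(1)]
\item There is a random variable $\Lambda$ with $\|\Lambda\|_{L^p(\Omega)}\lesssim E$ such that
\begin{align*}
t^{1/2}\|\hat u(t)\|_\infty&\le C_0\eps+t^{\theta/2}\Lambda,\\
\|\hat u(t)-v\|_{\bmo}&\le C_0\eps+t^{\theta/2}\Lambda+C_0\|m(t)\|_{-1/2,p}.
\end{align*}
The stopping time $\tau=\inf\{t>0:t^{1/2}\|\hat u(t)\|_\infty\ge\delta\}\wedge T_0$ satisfies $\P(\tau\le t)\lesssim t^{\theta p/2}E^p$ for $t<T_0$.
\item Given $R,t_1,\eta>0$, there is $\eta'>0$, depending only on these and on the structural constants, with the following property. If $(u_0,v)$ and $(u_0',v)$ are $(\eps_1,R)$-admissible and $\E\|u_0-u_0'\|_{-1,2}\le\eta'$, then
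\[
\E\sup_{t_1\le t\le T_0}\|\hat u(t)-\hat u'(t)\|_\infty\le\eta .
\]
\item If $u_0\in B^{1-2/p}_{p,p}$ a.s.\ and $u$ is a $p$-solution on $[0,\sigma)$ with datum $u_0$, then $u=\hat u$ on $(0,\sigma\wedge\tau)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: Construction and proof of (1).} Apply Corollary \ref{c:pert} with $\zeta=1$, $v'=U$, and $(\ff,\gs)$ from Proposition \ref{p:U}. We obtain $z$ such that $\hat u=U+z$ solves \eqref{eq:trunc} and
\begin{equation}\label{eq:z}
\|z^*_T\|_{L^p(\Omega)}\lesssim T^\theta E\qquad(T\le T_0).
\end{equation}
The path regularity follows from \eqref{eq:AV} after a cutoff in time. Use \eqref{eq:interp} with $s=d/p$ and with $s=d/p-1$. Since $d/p\le\theta$,
\[
t^{1/2}\|z(t)\|_\infty+\|z(t)\|_{\bmo}\lesssim t^{\theta/2}z^*_{T_0}.
\]
Moreover $H^{-1/2,p}\hookrightarrow\bmo$, and $t^{1/2}\|e^{t\Delta}m\|_\infty\lesssim t^{\theta/2}\|m\|_{-1/2,p}$. Together with \eqref{eq:U1} and Lemma \ref{l:m}, this proves the two bounds in (1). Decrease $\eps_1$ so that $C_0\eps_1\le\delta/4$. The bound for $\tau$ is then Chebyshev's inequality.

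\emph{Step 2: A comparison estimate.} Let $u,u'$ solve \eqref{eq:trunc} on $(0,\mu]$, where $\mu\le T_0$. Assume that, for each $s>0$, $\one_{[s,\mu]}(u-u')\in L^p(\Omega\times(0,T_0);H^{1,p})$. Let $\zeta$ be $0$ on $[0,t_0]$, equal to $1$ after $2t_0$, and linear in between. Corollary \ref{c:pert} applies to $\zeta(u-u')$ with $\ff=\zeta'(u-u')$ and $\gs=0$. By \eqref{eq:interp},
\begin{equation}\label{eq:compare}
\Big\|\sup_{2t_0\le t\le\mu}t^{1/2}\|(u-u')(t)\|_\infty\Big\|_{L^p(\Omega)}\lesssim t_0^{-\theta}\sup_{t_0\le t\le2t_0}\big\|\one_{\{t\le\mu\}}(u-u')(t)\big\|_{L^p(\Omega;H^{-1,p})}.
\end{equation}

\emph{Step 3: Proof of (2).} Use \eqref{eq:compare} with $\mu=T_0$ and $2t_0\le t_1$. By \eqref{eq:z}, the remainders $z$ and $z'$ contribute at most $Ct_0^\theta(1+R)$ to the right-hand side. We fix $t_0$ so that this is small.

Next, $|v_0-v_0'|+\|\Psi-\Psi'\|_2\lesssim\|u_0-u_0'\|_{-1,2}$, and the map $\phi$ does not depend on the data. The drift of $m-m'$ in $L^1_{t,x}$ (before projection) and its diffusion in $L^2_{t,x}$ are $O(\|V-V'\|_{L^2_{t,x}})$. So, for $t\in[t_0,2t_0]$, Lemma \ref{l:V}(1) and the smoothing of $e^{t\Delta}$ give
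\[
\|(U-U')(t)\|_{L^p(\Omega;H^{-1,p})}\le C_{t_0}\big\||v_0-v_0'|+\varpi(\|\Psi-\Psi'\|_2)\big\|_{L^p(\Omega)}.
\]
The random variable on the right is bounded. It tends to zero in probability, uniformly, as $\eta'\to0$. This proves (2).

\emph{Step 4: Proof of (3).} Let $\mu$ be the minimum of $T_0$, of the first time that $t^{1/2}\|u(t)\|_\infty\ge\delta$, and of the $j$-th localizing time for $u$. We choose the localizing times so that $\|u\|_{L^p(0,\mu;H^{1,p})}$ and $\sup_{t\le\mu}\|u(t)\|_{B^{1-2/p}_{p,p}}$ are at most $j$ on $\{\mu>0\}$.

On $[0,\mu]$ the process $u$ solves \eqref{eq:trunc}, and the equation gives $\one_{\{t\le\mu\}}(u(t)-u_0)=O(t^{1/2})$ in $L^p(\Omega;H^{-1,p})$. On $\{\mu>0\}\in\F_0$, the field $\Psi$ is bounded in $C^{1,1/2}$. Lemma \ref{l:V}(2) and \eqref{eq:Z} show that, on this event, $\|\Theta(t)-\Psi\|_\infty=O(t^{1/4})$ and $m(t)=O(t^{1/2})$ in $L^p(\Omega\times\T^d)$. By \eqref{eq:z}, the right-hand side of \eqref{eq:compare} for $u$ and $\hat u$ is therefore $O(t_0^\theta)$. Letting $t_0\to0$ gives $u=\hat u$ on $(0,\mu]$, and letting $j\to\infty$ gives (3).
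\end{proof}

\subsection{Proof of Theorem \ref{t:local}}
Let $K=2C_0+1$ and $\eps_0=\eps_1/(K+2)$. Fix a sequence $(v_i)$ of smooth fields that is dense in $\vmo$.

\emph{Step 1: Existence.} Partition $\Omega$ into countably many $\F_0$-events, on each of which $\|u_0-v_i\|_{\bmo}\le\eps_0$ for some fixed $i$. On each event we apply Proposition \ref{p:trunc}, replacing $u_0$ by $v_i$ on the complement. This gives $\hat u$, which solves \eqref{eq:NS} on $(0,\tau)$, with $\tau>0$ a.s.

For $s>0$, continue $\hat u$ on $\{\tau>s\}$ by the maximal $p$-solution starting from $\hat u(s)$. By (LW), these continuations are consistent and define a solution $(u,\sigma)$ with $\sigma\ge\tau$. By Proposition \ref{p:trunc}(1) and since $m(t)\to0$, the left-hand side of \eqref{eq:limsup} is at most $K\eps_0$. The same construction with any $(\eps,R)$-admissible pair gives the bound $K\eps$.

\emph{Step 2: Uniqueness.} Let $(u,\sigma)$ and $(u',\sigma')$ be two solutions satisfying the hypothesis of (2). It suffices to work on the $\F_0$-event
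\[
\Omega_0=\{\sigma\wedge\sigma'>0,\ \|u_0-v\|_{\bmo}\le\eps_0\},
\]
where $v=v_i$ is fixed. For $s>0$ let $\Omega_s\in\F_s$ be the part of $\Omega_0$ on which $\sigma\wedge\sigma'>s$ and both $u(s)$ and $u'(s)$ are within $\eps_1$ of $v$ in $\bmo$. Then $\P(\Omega_0\setminus\Omega_s)\to0$ as $s\downarrow0$.

Apply Proposition \ref{p:trunc} at the initial time $s$, with data $u(s)$ and $u'(s)$ on $\Omega_s$, and with datum $v$ elsewhere. Call the resulting processes $\hat u_s$ and $\hat u_s'$, and fix $t<T_0$. By parts (1) and (3), the identities
\[
u(t)=\hat u_s(t),\qquad u'(t)=\hat u'_s(t)
\]
hold on $\Omega_s\cap\{\sigma\wedge\sigma'>t\}$, outside an event of probability at most $C_vt^{\theta p/2}$. The constant does not depend on $s$.

The difference of the two data is bounded in $H^{-1,2}$ and tends to zero a.s.\ as $s\downarrow0$. By part (2), $\hat u_s(t)-\hat u_s'(t)\to0$ in probability. Hence
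\[
\P\big(\Omega_0\cap\{\sigma\wedge\sigma'>t,\ u(t)\ne u'(t)\}\big)\le C_vt^{\theta p/2}.
\]
By (LW), solutions that agree at time $t$ agree afterwards. Letting $t\downarrow0$, we get $u=u'$ on $(0,\sigma\wedge\sigma')$. If $u$ is the solution of Step 1, then (LW) also gives $\sigma'\le\sigma$. This proves (2).

In particular, for every $(\eps,R)$-admissible pair with $\eps\le\eps_0$,
\begin{equation}\label{eq:same}
\sigma\ge\tau\quad\text{and}\quad u=\hat u\ \text{ on }(0,\tau).
\end{equation}
This also holds locally, on any $\F_0$-event where the data coincide. Varying over all $v_i$ and all rational $\eps$ yields \eqref{eq:limsup}.

\emph{Step 3: Continuous dependence.} Let $\tau_*=\inf\{t>0:t^{1/2}\|u(t)\|_\infty\ge\delta/2\}\wedge(T_0/2)$. Then $0<\tau_*<\sigma$ by \eqref{eq:same}. Let $\eps\le\eps_0$. Choose an $\F_0$-measurable $v$ taking finitely many of the values $v_i$, such that for large $k$ both $u_0$ and $u_0^k$ are within $\eps$ of $v$ outside an $\F_0$-event of probability at most $\eps$. On that event, replace both data by $v$. Put
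\[
d_k(t)=\|\hat u^k(t)-\hat u(t)\|_{\bmo}+t^{1/2}\|\hat u^k(t)-\hat u(t)\|_\infty .
\]
By Proposition \ref{p:trunc}(1) and Lemma \ref{l:m}, there is $t_1>0$ with $\E\sup_{t\le t_1}d_k(t)\lesssim\eps$ for all large $k$. By Proposition \ref{p:trunc}(2), $\E\sup_{t_1\le t\le T_0}d_k(t)\to0$. Suppose that the data were not replaced and that $\sup_td_k(t)<\delta/2$. Then the exit time of $\hat u^k$ exceeds $\tau_*$, so \eqref{eq:same} gives $\sigma_k>\tau_*$ and $u^k=\hat u^k$ on $(0,\tau_*]$. As $\eps$ is arbitrary, (3) follows. \qed

\subsection{Proof of Theorem \ref{t:besov}}
Uniqueness follows from Theorem \ref{t:local}(2). For continuity at $t=0$, it suffices to prove that
\begin{equation}\label{eq:besov}
z(t):=u(t)-e^{t\Delta}u_0\to0\quad\text{in }B^{d/q-1}_{q,1}\text{ a.s.}
\end{equation}
For this we may assume that $p>2$ and that $u_0$ is bounded in $B^{d/q-1}_{q,p}$ uniformly in $\omega$.

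We now use Section \ref{s:linear} with the given $p,q$ and with $\theta=d/(2q)$. Let $\delta',T_0'$ be the constants of Corollary \ref{c:pert} for these exponents, and let $\cF$ be truncated at level $\delta'$. The heat characterization of Besov spaces shows that $v'=e^{t\Delta}u_0$ satisfies $\|v'\|_{\X_1}\lesssim\|u_0\|_{L^p(\Omega;B^{d/q-1}_{q,p})}$. As long as $t^{1/2}\|u\|_\infty\le\delta'$, the process $z$ solves the equation of Corollary \ref{c:pert} with $\zeta=1$, $v=u$ and
\[
(\ff,\gs)=\big((\A-\Delta)v'+\cF(v'),\ \B v'+\cG(v')\big).
\]
By \eqref{eq:lip}, $\|(\ff,\gs)\|_{\Y_T}\lesssim\|v'\|_{\X_T}+T^{1/2-\theta}M_1$.

Let $\mu=\tau_*\wedge T_0'\wedge\inf\{t>0:t^{1/2}\|u(t)\|_\infty\ge\delta'/2\}$. We claim that $\one_{[0,\mu]}z\in\X_{T_0'}$. Let $u^k$ be the solution with datum $u_0^k=e^{\Delta/k}u_0$, and let $z^k=u^k-e^{t\Delta}u_0^k$. Let $\mu_k$ be the minimum of $\mu$, $\sigma_k$ and the first time that $t^{1/2}\|u^k(t)\|_\infty\ge\delta'$. The datum $u_0^k$ is smooth, so by (LW) and uniqueness $z^k$ lies in $\X_{T_0'}$ after localization. Corollary \ref{c:pert} and monotone convergence then bound $\one_{[0,\mu_k)}z^k$ in $\X_{T_0'}$, uniformly in $k$. By Theorem \ref{t:local}(3), $\P(\mu_k=\mu)\to1$ and $z^k\to z$ locally uniformly on $(0,\mu]\times\T^d$ in probability. Fatou's lemma proves the claim.

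Since $z(t)\to0$ in $H^{-1,2}$, the equation for $z$ holds from time $0$. Corollary \ref{c:pert} gives $\|z^*_{T\wedge\mu}\|_{L^p(\Omega)}\lesssim\|(\ff,\gs)\|_{\Y_T}$, which tends to zero as $T\downarrow0$. By monotonicity, $z^*_{T\wedge\mu}\to0$ a.s. Now \eqref{eq:besov} is \eqref{eq:interp} with $s=2\theta-1$. \qed

\subsection{Proof of Theorem \ref{t:global}}
(1): For $0<s<t<\sigma$ the mean of $u$ is conserved, and so it is zero. In It\^o's formula for $\|u\|_2^2$ the martingale vanishes, because $\dv b_n=0$. The drift is
\[
-2\int a^{ij}\partial_iu\cdot\partial_ju+\sum_n\Big(\|\p(b_n\cdot\nabla)u\|_2^2-2\alpha_n\|(I-\p)(b_n\cdot\nabla)u\|_2^2\Big)\le-2\nu\|\nabla u\|_2^2 .
\]
Hence, pathwise,
\begin{equation}\label{eq:decay}
\|u(t)\|_2\le e^{-\nu(t-s)}\|u(s)\|_2 .
\end{equation}

Run the construction of Section \ref{s:profile} with $p\ge2dN$. It suffices to consider $\eps$ small depending on $p$. By Theorem \ref{t:local}(2), this choice of $p$ then gives the same solution. Let $t_k=kT_0/2$, $\Omega_0=\Omega$ and $\lambda_0=\eps$. Suppose that $\Omega_k\in\F_{t_k}$, and that $\sigma>t_k$ and $\|u(t_k)\|_{\bmo}\le\lambda_k$ on $\Omega_k$, with $\lambda_k$ small. Define
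\[
\Omega_{k+1}=\Omega_k\cap\big\{\sigma>t_{k+1},\ \|u(t_{k+1})\|_\infty\le(2\lambda_k/T_0)^{1/2}\big\}.
\]
Apply Proposition \ref{p:trunc}(1) and \eqref{eq:same} at time $t_k$, with $v=0$ and $R=M_1=0$. Chebyshev's inequality gives $\P(\Omega_k\setminus\Omega_{k+1})\lesssim\lambda_k^{p/2}$.

On $\Omega_k$, $k\ge1$, we have $\|u(t_k)\|_\infty\le1$. By \eqref{eq:decay}, also $\|u(t_k)\|_2\lesssim\eps^{1/2}e^{-\nu t_k}$. Since $L^d\hookrightarrow\bmo$, interpolation shows that the induction continues with $\lambda_k=C(\eps^{1/2}e^{-\nu t_k})^{2/d}$. Thus
\[
\P(\sigma<\infty)\lesssim\sum_{k\geq0}\lambda_k^{p/2}\lesssim\eps^{p/(2d)}\le\eps^N .
\]

(2): Under the present hypotheses, \cite[Theorem 2.12]{AV24} states that $L^2$-data generate unique global solutions, and that these have the regularity of Definition \ref{d:sol} at positive times. Apply this to $\one_{\{\sigma>s\}}u(s)$. By maximality, $\sigma=\infty$ a.s.\ on $\{\sigma>s\}$. Now let $s\downarrow0$. \qed

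\subsection{Proof of Theorem \ref{t:sharp}}\label{ss:sharp}
Let $N_j=2^j$ and $\varphi_j=\cos(2\pi N_jx_2)e_1$ for $j\ge1$.

(1): Take $u_0=\sum_j\alpha_j\varphi_j$ with $\alpha_j=N_j^{1/\beta}j^{-1/(2\beta)}$. This field is divergence free and lies in $B^{-1/\beta}_{\infty,p}$ for all $p>2\beta$. Suppose that $(u,\sigma)$ is a weak solution as in the statement, with $\P(\sigma>0)>0$. Put $y(t)=\|u(t)\|_\beta$.

Testing with $e_1$ gives $\dd\langle u,e_1\rangle=y^\beta\dd w^1$ on $(0,\sigma)$. Stop when $|\langle u,e_1\rangle|$ reaches $1$. By the It\^o isometry, the integral of $y^{2\beta}$ from $s$ to this time has expectation at most $4$, for every $s>0$. So there is a stopping time $\mu\le\sigma$ with
\[
\P(\mu>0)>0,\qquad\int_0^\mu y^{2\beta}\dd t\le1 .
\]
If $\beta<2$, we can also arrange that $t^{1/2}\|u(t)\|_\infty$ is bounded by a constant on $(0,\mu)$. We set $y=0$ after $\mu$.

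Let $t_j=N_j^{-2}$ and $y_j=(t_j^{-1}\int_0^{t_j}y^2\dd t)^{1/2}$. Since $\|u\|_2^2\lesssim y^\beta t^{\beta/2-1}$ on $(0,\mu)$, the Cauchy--Schwarz inequality gives
\[
N_j\int_0^{t_j\wedge\mu}\|u\|_2^2\,\dd t\lesssim N_j^{2-\beta}.
\]
Now test the equation with $\varphi_j$. We have $\langle u_0,\varphi_j\rangle=\alpha_j/2$ and $|\langle u,\varphi_j\rangle|\le y$. The drift is $O(N_j^2y+N_j\|u\|_2^2)$. As $\dv b_n=0$, the martingale has quadratic variation with density $O(N_j^2y^2+y^{2\beta})$. Both densities are integrable at $0$, so the identity holds from time $0$. Average it over $t\in(0,t_j)$ on the event $\{\mu>t_j\}$, and use the Burkholder--Davis--Gundy inequality:
\[
\alpha_j^{2\beta}\,\P(\mu>t_j)\lesssim\E y_j^{2\beta}+N_j^{2\beta(2-\beta)}.
\]
Multiply by $t_j$ and sum over $j$. Hardy's inequality in $L^\beta$ gives $\sum_jt_jy_j^{2\beta}\lesssim\int y^{2\beta}\dd t\le1$. Also $t_jN_j^{2\beta(2-\beta)}=N_j^{-2(\beta-1)^2}$ is summable. Since $t_j\alpha_j^{2\beta}=1/j$, we obtain $\sum_j\P(\mu>t_j)/j<\infty$. This contradicts $\P(\mu>0)>0$.

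(2): Let $b_n=\beta_n(x_2)e_2$ with $\beta_n(x)=\lambda N_n^{-\gamma_0}\sin(2\pi N_nx)$, where $\lambda>0$ is so small that $\sum_n\beta_n^2\le1$. Then $b\in C^{\gamma_0}(\T^d;\ell^2)$, and Assumption \ref{a:AV} holds with $\nu=\frac12$. Let $u_0^j=jN_j^{\gamma_0}\varphi_j$ and $t_j=N_j^{-2}/j$. Clearly $u_0^j\to0$ in $B^{-s}_{\infty,1}$ for $s>\gamma_0$.

The solution is the shear flow $u^j=\psi(t,x_2)e_1$, where $\psi$ solves the linear equation
\[
\dd\psi=\psi''\dd t+\beta_n\psi'\dd w^n,\qquad\psi_0=jN_j^{\gamma_0}\cos(2\pi N_j\,\cdot).
\]
In particular it is global. By It\^o's formula, for $t\le t_j$,
\[
\E\|\psi(t)-\psi_0\|_2^2\le\E\int_0^t\big(2\|\psi_0'\|_2\|\psi'\|_2-\|\psi'\|_2^2\big)\dd s\le t\|\psi_0'\|_2^2\le\frac{4\pi^2}j\|\psi_0\|_2^2 .
\]
The mean of $\psi$ is a continuous martingale starting at $0$. Its quadratic variation at time $t_j$ is at least
\[
\int_0^{t_j}\langle\beta_j,\psi'\rangle^2\dd t=4\pi^2\lambda^2N_j^{2-2\gamma_0}\int_0^{t_j}\langle\psi,\cos(2\pi N_j\,\cdot)\rangle^2\dd t .
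\]
By the preceding estimate, this quantity divided by $j$ converges in probability to $\pi^2\lambda^2$. A continuous martingale is a time-changed Brownian motion, so the supremum of $|\int\psi|$ over $[0,t_j]$ tends to infinity in probability. \qed

\end{document}
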